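# Unconditional flocking and its failure for thermomechanical Cucker–Smale models on general digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when the thermomechanical Cucker–Smale (TCS) model on a digraph with a spanning tree flocks for all initial data. Dong, Ha and Kim proved flocking under a smallness condition. We remove that condition in two settings, in continuous and in discrete time. If no directed cycle contains a one-way arc, it suffices that the minimum of the two communication weights is non-integrable. On an arbitrary digraph with proportional weights, we obtain flocking for all positions and velocities when the initial temperatures lie on one side of the ratio of the weights. The tail condition then involves only the non-symmetric strong components. We also show that non-integrability is not sufficient on general digraphs, even for the classical Cucker–Smale model. We construct a strongly connected digraph, a weight $\phi(r)\ge(1+r^2)^{-1/2}$, and a planar solution whose diameter grows like $t^{1-o(1)}$. No such isothermal example exists on the line.

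*Keywords:* Digraph, flocking, heavy tail, critical exponent, thermomechanical Cucker–Smale particles.

## 1. Introduction

Birds in a flock and fish in a school reach a common velocity although each reacts to only a few others. Cucker and Smale [4] proposed a particle model of this behavior. Ha and Ruggeri [9] derived from the theory of gas mixtures a version in which each particle also carries a temperature. On a digraph, the positions $x_i\in\mathbb R^d$, velocities $v_i$ and temperatures $\theta_i>0$ of $N\ge2$ particles satisfy

$$
\dot x_i=v_i,\qquad \dot v_i=\sum_j a_{ij}\Big(\frac{v_j}{\theta_j}-\frac{v_i}{\theta_i}\Big),\qquad \dot\theta_i=\sum_j b_{ij}\Big(\frac1{\theta_i}-\frac1{\theta_j}\Big),\tag{1.1}
$$

where

$$
a_{ij}=\frac{\chi_{ij}}N\phi(\|x_i-x_j\|),\qquad b_{ij}=\frac{\chi_{ij}}N\zeta(\|x_i-x_j\|).
$$

Here $\chi_{ij}=1$ if particle $i$ follows particle $j$, and $\chi_{ij}=0$ otherwise. The associated digraph $\mathcal G$ is assumed to have a spanning tree. The weights $\phi,\zeta$ are positive, bounded, Lipschitz and non-increasing. With equal temperatures, (1.1) is the Cucker–Smale (CS) model. The *discrete model* is the forward Euler scheme for (1.1) with time-step $h>0$.

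**Definition 1.1.** Write $\mathcal D(Y)=\max_{i,j}\|y_i-y_j\|$ for a family $Y=(y_i)$. A solution exhibits *mono-cluster flocking* if $\mathcal D(X)$ is bounded and $\mathcal D(V),\mathcal D(\Theta)\to0$ as $t\to\infty$.

Dong, Ha and Kim [5] proved flocking for both models under a smallness condition on the data. For the CS model on the complete graph, no such condition is needed when $\phi$ is non-integrable [8]. With $\psi:=\min\{\phi,\zeta\}$, the natural goal is therefore the following statement.

> **(H)** If $\int_0^\infty\psi\,dr=\infty$, then every solution flocks, on every digraph with a spanning tree.

We have three main results. The first (Theorem 3.1) uses an integer $m(\mathcal G)$, defined in Section 2.1, which is at most the depth of any spanning tree and is often much smaller. If $\int_0^\infty\psi^{m(\mathcal G)}dr=\infty$, then flocking occurs for all initial positions and velocities in each of two cases.

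- **(A)** Every strong component of $\mathcal G$ is symmetric. The temperatures are arbitrary and $m(\mathcal G)=1$, so (H) holds on these digraphs.
- **(B)** $\mathcal G$ is arbitrary, $\zeta=\theta_*\phi$ for a constant $\theta_*$, and the initial temperatures are all above or all below $\theta_*$.

The second result (Theorem 4.1) is the same statement for the discrete model.

The third (Theorem 5.1) is that **(H) is false in every dimension $d\ge2$**, already for the CS model. The weight in our example dominates the critical Cucker–Smale weight $(1+r^2)^{-1/2}$, and it eventually exceeds $(\log r)^A/r$ for every $A$.

Section 2 collects the tools and reviews earlier work. Sections 3 and 4 treat the continuous and the discrete model. Section 5 contains the counterexample, and Section 6 says what remains open. Appendix A proves Proposition 5.1.

**Notation.** The least and greatest initial temperatures are $\theta_m$ and $\theta_M$. The letters $c,C,\eta$ denote positive constants independent of time.

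## 2. Preliminaries

### 2.1. Directed graphs

We draw an arc $j\to i$ when $\chi_{ij}=1$, and write $\gamma_g$ for the smallest depth of a spanning tree. List the strong components so that arcs between different components point forward. Every component except the first then receives an arc from an earlier one.

A component $\mathcal C$ is *symmetric* if $\chi_{ij}=\chi_{ji}$ for all $i,j\in\mathcal C$. Thus case (A) means that no directed cycle contains a one-way arc. It includes connected undirected graphs, hierarchical leadership, and hierarchies of undirected groups.

For the first component put $\hat{\mathcal C}=\mathcal C$. For any other component, form $\hat{\mathcal C}$ by adding a vertex $0$, with an arc $0\to i$ whenever $i\in\mathcal C$ follows a vertex outside $\mathcal C$.

For a digraph $\mathcal H$ with a spanning tree, let $\ell(\mathcal H)$ be the least $\ell\ge1$ such that any two vertices can be reached from a common vertex by paths of length at most $\ell$. This quantity comes from Cotil [2]. Set

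$$
m(\mathcal G):=\max\{\ell(\hat{\mathcal C}):\ \mathcal C\text{ is not symmetric}\},
$$

with $m(\mathcal G)=1$ in case (A). Then $m(\mathcal G)\le\ell(\mathcal G)\le\gamma_g$. For a chain of directed triangles, $m(\mathcal G)\le3$, while $\ell(\mathcal G)$ grows with the length of the chain.

### 2.2. Linear consensus systems

Consider

$$
\dot y_i=\sum_{j\in\hat{\mathcal C}}c_{ij}(t)(y_j-y_i)+f_i(t),\qquad i\in\mathcal C.\tag{2.1}
$$

Here $y_0$, if present, is constant, $0\le c_{ij}\le\Lambda$, and $f:=\max_i\|f_i\|\in L^1(0,\infty)$. Diameters are taken over $\hat{\mathcal C}$. By the maximum principle, $y$ is bounded and $\mathcal D(y(t))\le\mathcal D(y(s))+2\int_s^tf$ for $s\le t$.

The first lemma is the scrambling estimate used in [2, 5, 6].

**Lemma 2.1.** *If $c_{ij}\ge\varepsilon\in(0,1]$ on the arcs of $\hat{\mathcal C}$ during $[n,n+1]$, then*

$$
\mathcal D(y(n+1))\le\big(1-c\,\varepsilon^{\ell(\hat{\mathcal C})}\big)\mathcal D(y(n))+2\int_n^{n+1}f,
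$$

*where $c$ depends only on $N$ and $\Lambda$.*

*Proof.* Let $A$ be the adjacency matrix of $\hat{\mathcal C}$ and $\ell=\ell(\hat{\mathcal C})$. The state-transition matrix $P$ over $[n,n+1]$ is stochastic. Adding $N\Lambda I$ to the generator and expanding in the Peano–Baker series gives $P\ge e^{-N\Lambda}\exp(\varepsilon A)$ entrywise. So any two rows of $P$ have a column in which both entries are at least $e^{-N\Lambda}\varepsilon^\ell/\ell!$. Removing this common mass from the two rows gives the contraction. Duhamel's formula gives the last term. ∎

The next lemma needs no lower bound on the coefficients. Its proof adapts the ordered sums of Hendrickx and Tsitsiklis [10].

**Lemma 2.2.** *If $c_{ij}\le\Lambda c_{ji}$ for all $i,j\in\mathcal C$, then $c_{ij}\|y_i-y_j\|\in L^1(0,\infty)$ for all $i\in\mathcal C$ and $j\in\hat{\mathcal C}$.*

*Proof.* We may take $y$ scalar. Put $\lambda=2\Lambda+1$ and

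$$
W(z)=\max_\tau\sum_{i\in\mathcal C}\lambda^{\tau(i)}z_i,
$$

where $\tau$ runs over the bijections $\mathcal C\to\{1,\dots,|\mathcal C|\}$. A maximizer $\tau$ ranks the $z_i$ increasingly. Along a locally Lipschitz path, $\dot W=\sum\lambda^{\tau(i)}\dot z_i$ almost everywhere.

If $\tau(i)>\tau(j)$, then $\lambda^{\tau(i)}c_{ij}-\lambda^{\tau(j)}c_{ji}\ge c_{ij}+c_{ji}$. Summing over pairs gives

$$
\sum_{i,j\in\mathcal C}\lambda^{\tau(i)}c_{ij}(z_j-z_i)\le-\sum_{i,j\in\mathcal C}c_{ij}|z_i-z_j|.\tag{2.2}
$$

If the vertex $0$ is present, first take $z_i=|y_i-y_0|$. Then

$$
\dot z_i\le\sum_{j\in\mathcal C}c_{ij}(z_j-z_i)-c_{i0}z_i+f,
$$

so $\dot W\le-\sum c_{i0}z_i+Cf$. Since $W$ is bounded, $c_{i0}|y_i-y_0|\in L^1$. Now absorb these terms into $f_i$ and apply (2.2) with $z=y$. ∎

### 2.3. A reformulation of the TCS model

Put $\beta_i=1/\theta_i$ and $u_i=\beta_iv_i$. Then

$$
\dot\beta_i=\beta_i^2\sum_jb_{ij}(\beta_j-\beta_i),\qquad \dot u_i=\beta_i\sum_ja_{ij}(u_j-u_i)+\frac{\dot\beta_i}{\beta_i}u_i.\tag{2.3}
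$$

The temperatures stay in $[\theta_m,\theta_M]$, and solutions are global. The last term of (2.3) can amplify velocities. For proportional weights, a change of variable removes it.

**Lemma 2.3.** *In case (B), the variables $w_i=v_i/(\theta_i-\theta_*)$ satisfy*

$$
\dot w_i=\sum_ja_{ij}\,\frac{\beta_j(\theta_j-\theta_*)}{\theta_i-\theta_*}\,(w_j-w_i),\tag{2.4}
$$

*and the fractions are bounded above and below by positive constants.*

*Proof.* Let $\alpha_i=\theta_i-\theta_*$. Since $\beta_i\alpha_i=1-\theta_*\beta_i$ and $b_{ij}=\theta_*a_{ij}$, we have

$$
\dot\alpha_i=\sum_ja_{ij}(\beta_j\alpha_j-\beta_i\alpha_i).
$$

This is the linear equation satisfied by $v_i$. Hence

$$
\alpha_i\dot w_i=\dot v_i-w_i\dot\alpha_i=\sum_ja_{ij}\beta_j\alpha_j(w_j-w_i).
$$

The $\alpha_i$ have one sign and stay away from zero. ∎

### 2.4. A review of previous results

The result we start from is the following, with $\mathcal B=(\beta_i)$.

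**Theorem 2.1** ([5, Theorem 3.1]). *For $x^\infty,\delta>0$ put*

$$
p_\phi=\frac{e^{-\phi(0)\delta/\theta_m}}{\gamma_g!}\Big(\frac{\delta\phi(x^\infty)}{N\theta_M}\Big)^{\gamma_g},\qquad p_\zeta=\frac{e^{-\zeta(0)\delta/\theta_m^2}}{\gamma_g!}\Big(\frac{\delta\zeta(x^\infty)}{N\theta_M^2}\Big)^{\gamma_g},
$$

*and $R_V=\theta_M\max_i\|u_i\|\exp\big(\zeta(0)\delta\mathcal D(\mathcal B)/(\theta_mp_\zeta)\big)$. Flocking occurs if the initial data satisfy*

$$
\mathcal D(X)+\frac{\delta\mathcal D(V)}{p_\phi}+\Big(\frac{\sqrt2N}{\min\{p_\phi,p_\zeta\}^2}+\frac2{p_\zeta}\Big)\phi(0)\delta^2R_V\mathcal D(\mathcal B)\le x^\infty.
$$

More is known for the CS model with $\phi(r)=(1+r^2)^{-\alpha/2}$.

- The critical exponent for unconditional flocking is $\alpha=1$ on connected symmetric graphs (see [2]), under hierarchical leadership [3, 13], and under group-hierarchical multi-leadership [14].
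- On general digraphs, Dong and Qiu [6] obtained unconditional flocking for $\alpha<1/\gamma_g$. Cotil [2] improved this to $\alpha<1/\ell(\mathcal G)$.
- Ha, Li and Zhang [7] showed that on the line the critical exponent is $1$ for every digraph with a spanning tree. This settled the one-dimensional case of the critical exponent conjecture of Cucker and Dong [3].

The recent general-digraph criteria in [1, 11] still involve the depth. We know of no earlier counterexample to (H). For the CS model, Theorem 3.1 extends Cotil's range to $\alpha\le1/m(\mathcal G)$.

## 3. Emergent dynamics of the continuous model

We treat the strong components in order. For each one, we first bound the lengths of the arcs ending in it, and then deduce exponential alignment.

Fix a component $\mathcal C$. Assume that $(\beta_j,u_j)$ converges exponentially to one limit $(\beta_0,u_0)$ for all $j$ in earlier components. Assign this limit to the vertex $0$, together with the corresponding $v_0$ and $w_0$, and put $x_0=tv_0$. The earlier particles stay within bounded distance of $x_0$.

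In (2.3) and (2.4) for $i\in\mathcal C$, replace the values of earlier particles in the differences by those of the vertex $0$, keeping the coefficients. The errors are $O(e^{-\eta t})$. Thus $\beta$, and in case (B) also $w$, solve (2.1) with $f=O(e^{-\eta t})$. For the first component there is nothing to replace.

### 3.1. Boundedness of arc lengths

**Lemma 3.1.** *If $\dot\beta_i\in L^1$ for all $i\in\mathcal C$, then $u$ is bounded on $\mathcal C$ and solves (2.1) with $f\le C(\max_{i\in\mathcal C}|\dot\beta_i|+e^{-\eta t})$.*

*Proof.* By (2.3), $U=\max_{\hat{\mathcal C}}\|u_i\|$ satisfies $\dot U\le C\max_{\mathcal C}|\dot\beta_i|\,U+Ce^{-\eta t}$ almost everywhere. Apply Gronwall's inequality. ∎

**Proposition 3.1.** *If $\mathcal C$ is symmetric and $\int_0^\infty\psi=\infty$, then all arcs ending in $\mathcal C$ have bounded length.*

*Proof.* On $\mathcal C$ we have $a_{ij}=a_{ji}$ and $b_{ij}=b_{ji}$, and the $\beta_i$ are bounded above and below. Lemma 2.2 applied to $\beta$ gives $b_{ij}|\beta_i-\beta_j|\in L^1$ for $i\in\mathcal C$ and all $j$. Hence $\dot\beta_i\in L^1$. Lemmas 3.1 and 2.2 now give $a_{ij}\|u_i-u_j\|\in L^1$.

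Since $u$ is bounded, $\|v_i-v_j\|\le C(\|u_i-u_j\|+|\beta_i-\beta_j|)$. Put $\Psi(r)=\int_0^r\psi$. On each arc ending in $\mathcal C$,

$$
\frac d{dt}\Psi(\|x_i-x_j\|)\le C\big(a_{ij}\|u_i-u_j\|+b_{ij}|\beta_i-\beta_j|\big)\in L^1.
$$

As $\Psi(\infty)=\infty$, the length is bounded. ∎

**Proposition 3.2.** *In case (B), suppose $m\ge\ell(\hat{\mathcal C})$ and $\int_0^\infty\psi^m=\infty$. Then all arcs ending in $\mathcal C$ have bounded length.*

*Proof.* Take diameters over $\hat{\mathcal C}$ and put

$$
\mathcal E=\mathcal D(\beta)+\mathcal D(w),\qquad L(t)=\max_{s\le t}\mathcal D(x(s)).
$$

Since $w$ is bounded, $\mathcal D(v)\le C\mathcal E$. Hence

$$
L(n+1)-L(n)\le C(\mathcal E(n)+e^{-\eta n})\le C.
$$

So there is $B$ such that, for every $n$, the arcs ending in $\mathcal C$ have length at most $L(n)+B$ during $[n,n+1]$. By Lemma 2.1,

$$
\mathcal E(n+1)\le\big(1-c\,\psi(L(n)+B)^m\big)\mathcal E(n)+Ce^{-\eta n}.
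$$

Summing gives $\sum_n\psi(L(n)+B)^m\mathcal E(n)<\infty$. As in the Lyapunov argument of [8],

$$
\int_{L(0)}^{L(\infty)}\psi(r+B)^m\,dr\le\sum_n\psi(L(n)+B)^m\big(L(n+1)-L(n)\big)<\infty.
$$

Thus $L(\infty)<\infty$. ∎

### 3.2. Exponential alignment

**Proposition 3.3.** *If the arcs ending in $\mathcal C$ have bounded length, then the $(\beta_i,u_i)$, $i\in\mathcal C$, converge exponentially to a common limit. It equals $(\beta_0,u_0)$ when $\mathcal C$ is not the first component.*

*Proof.* Lemma 2.1 applies with a fixed $\varepsilon$, so $\mathcal D(\beta)$ and hence $\dot\beta_i$ decay exponentially. By Lemmas 3.1 and 2.1, the same holds for $\mathcal D(u)$ and $\dot u_i$. ∎

### 3.3. Emergence of mono-cluster flocking

**Theorem 3.1.** *Suppose $\int_0^\infty\min\{\phi,\zeta\}^{m(\mathcal G)}dr=\infty$, and that (A) or (B) holds. Then, in every dimension and for all initial positions and velocities, the solution of (1.1) exhibits mono-cluster flocking. Velocities and temperatures converge exponentially.*

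*Proof.* Since $\psi$ is bounded, also $\int\psi=\infty$. Proceed along the components. Use Proposition 3.1 for symmetric ones and Proposition 3.2 for the others, and then Proposition 3.3. All $v_i$ converge exponentially to one limit, so $\mathcal D(X)$ is bounded. ∎

**Corollary 3.1.** *Let $\mathcal G$ and $\zeta$ be arbitrary, and suppose $\int_0^\infty\phi^{m(\mathcal G)}=\infty$. For any initial positions and velocities and any $\bar\theta>0$, flocking occurs whenever all initial temperatures are close enough to $\bar\theta$.*

*Proof.* The solution with $\theta_i\equiv\bar\theta$ does not depend on $\zeta$, so it flocks by case (B). Take $x^\infty=\sup_t\mathcal D(X)+1$ and $\delta=1$. At a late time, this solution satisfies the inequality of Theorem 2.1 strictly. By continuous dependence, so do nearby solutions. ∎

**Remark 3.1.** If $\phi$ or $\zeta$ is integrable, some solutions do not flock. Take $x_i(0)=iLe$ and $v_i(0)=ie$, with $e$ a unit vector and $L$ large. While $\|v_i-ie\|\le1/4$ for all $i$, all distances are at least $L+t/2$.

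If $\phi$ is integrable, take $\theta_i\equiv1$. The velocities then change by $O(\int_L^\infty\phi)$. If $\zeta$ is integrable, take $\theta_i(0)=i$, so that $u_i(0)=e$. By (2.3), $\beta_i$ and $u_i$ change by $O(\int_L^\infty\zeta)$. In both cases the bound on the velocities persists.

Hence in case (A) the tail condition is also necessary whenever one weight eventually dominates the other, as for power laws.

## 4. Emergent dynamics of the discrete model

Write $y^+$ for the value at the next step. If $h\zeta(0)\le\theta_m^2$, then

$$
\theta_i^+=\theta_i+h\sum_jb_{ij}\beta_i\beta_j(\theta_j-\theta_i)
$$

is a convex combination, so the temperatures stay in $[\theta_m,\theta_M]$. The computations of Section 2.3 become

$$
\begin{aligned}
\beta_i^+&=\beta_i+h\beta_i\beta_i^+\sum_jb_{ij}(\beta_j-\beta_i),\\
u_i^+&=\frac{\beta_i^+}{\beta_i}\Big(u_i+h\beta_i\sum_ja_{ij}(u_j-u_i)\Big),\\
w_i^+&=w_i+h\sum_ja_{ij}\frac{\beta_j(\theta_j-\theta_*)}{\theta_i^+-\theta_*}(w_j-w_i).
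\end{aligned}\tag{4.1}
$$

**Lemma 4.1.** *For $h\le h_0(N,\Lambda)$ and summable $f$, Lemmas 2.1 and 2.2 hold for the system $y_i^+=y_i+h\sum_jc_{ij}(y_j-y_i)+f_i$. Sums replace integrals, blocks of $N$ steps replace unit intervals, and $c$ may depend on $h$.*

*Proof.* For small $h$, the update matrices are stochastic with diagonal entries at least $1/2$. In a product of $N$ of them, a path of length at most $\ell$ yields an entry at least $2^{-N}(h\varepsilon)^\ell$. This gives Lemma 2.1.

For Lemma 2.2, let $\tau$ be a maximizing ranking for $z^+$. Let $\Delta\ge0$ be the largest gap $|z_i-z_j|$ among pairs that $\tau$ ranks against the order of $z$. Swapping that pair shows that $\sum\lambda^{\tau(i)}z_i\le W(z)-\Delta$. The pairs ranked against $z$ spoil (2.2) by at most $C(N,\Lambda)\Delta$. If $hC(N,\Lambda)\le1$, then

$$
\sum_{i\in\mathcal C}\lambda^{\tau(i)}\Big(z_i+h\sum_{j\in\mathcal C}c_{ij}(z_j-z_i)\Big)\le W(z)-h\sum_{i,j\in\mathcal C}c_{ij}|z_i-z_j|.
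$$

Apply this to $z=|y-y_0|$ and then to $z=y$, as before. ∎

**Theorem 4.1.** *Theorem 3.1 holds for the discrete model with $0<h\le h_0$, where $h_0$ depends only on $N,\phi(0),\zeta(0),\theta_m,\theta_M$.*

*Proof.* The constant $\Lambda$ for (4.1) depends only on these quantities. Repeat Section 3 with Lemma 4.1. In Lemma 3.1, replace Gronwall's inequality by

$$
U^+\le\big(1+C\max_{\mathcal C}|\beta_i^+-\beta_i|\big)(U+Ce^{-\eta t}),
$$

which follows from (4.1). In Proposition 3.1, use the concavity bound $\Psi(r^+)-\Psi(r)\le h\psi(r)\|v_i-v_j\|$ for $r=\|x_i-x_j\|$. Propositions 3.2 and 3.3 carry over with blocks of $N$ steps. ∎

## 5. Failure of flocking under a non-integrable weight

We build two families of particles called *hubs*. A hub hears the other family only through the tips of long strings that are attached to it by one-way arcs. The weight has sharp drops. When each segment of a string is shorter than a drop but the whole string is longer, the hub hardly hears the tip and keeps its speed. The two families are shielded in this way by turns.

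Alternating couplings are a familiar obstruction to consensus when the coefficients may be prescribed in time [12]. Here the motion itself must produce the alternation.

### 5.1. The communication weight

Put

$$
Q=576=24^2,\qquad \mu_1=1,\qquad \mu_{n+1}=Q^{3n/4}\mu_n,\qquad R_n=Q^n\mu_n.
$$

Let $1/\phi$ be smooth, with derivative in $[0,2]$, equal to $1$ on $[0,R_1]$ and to $\mu_{n+1}$ on $[2R_n,R_{n+1}]$. This is possible because $\mu_{n+1}\le R_n$. The function $\Phi(r)=\int_0^r\phi$ is concave and increasing.

**Lemma 5.1.** *We have $\phi(r)\ge\min\{1,1/r\}$ for all $r$, and $\phi(r)\ge e^{\sqrt{\log r}}/r$ for large $r$. For $n\ge1$ and $r\ge0$,*

$$
\Phi(R_n)\ge Q^n,\qquad \Phi(r)\le3Q^n+r/\mu_{n+1}.\tag{5.1}
$$

*Proof.* On $[R_n,R_{n+1}]$ we have

$$
r\phi(r)\ge R_n/\mu_{n+1}=Q^{n/4},\qquad \log r\le\big(\tfrac38n^2+O(n)\big)\log Q.
$$

Since $\log Q>6$, the lower bounds on $\phi$ follow. Next, $\Phi(R_n)\ge R_n/\mu_n=Q^n$ and $\Phi(2R_n)\le\sum_{j\le n}2R_j/\mu_j\le3Q^n$. Beyond $2R_n$ we have $\phi\le1/\mu_{n+1}$. ∎

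### 5.2. The digraph and the initial data

Take all temperatures equal to $1/N$, which cancels the factor $1/N$ in (1.1). Any other common temperature is obtained by rescaling time.

We may give the arcs positive integer multiplicities. Indeed, replace each vertex by sufficiently many copies that follow one another. For an arc $j\to i$ of multiplicity $n$, let each copy of $i$ follow $n$ copies of $j$. Copies with equal data stay equal, and strong connectivity is preserved.

Identify $\mathbb R^2$ with $\mathbb C$ and set

$$
k=576,\quad K=10^{10},\quad K'=8Q^8,\quad M=1001,\quad \vartheta=2\pi/M,\quad \omega=e^{\mathrm i\vartheta}.
$$

For each family $s\in\{0,1\}$ and each $a\in\mathbb Z_M$ there is a hub $(s,a)$. For each sign $\pm$, it carries an outer string ($p=1$) and an inner string ($p=2$). Each string has vertices $1,\dots,k$. Vertex $k$ is its *tip*, and the hub counts as its vertex $0$. The arcs are as follows.

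- Vertex $i\ge1$ of string $p$ follows vertex $i-1$ and, if $i<k$, vertex $i+1$. These arcs have multiplicity $K_p$, where $K_1=24^sK$ and $K_2=K'$.
- The outer tip with sign $\pm$ follows the hub $(1-s,a\pm1)$.
- The inner tip follows the outer tip of the same sign.
- The hub follows its two inner tips.

The last three kinds of arcs have multiplicity one. Since $M$ is odd, the digraph is strongly connected.

We consider symmetric solutions. The hubs $(s,0)$ lie on the real axis, and their $-$ strings are the complex conjugates of their $+$ strings. The particles with index $a$ are obtained from those with index $0$ by multiplication by $\omega^a$. The flow preserves this symmetry.

Fix a family, and mark quantities of the other family with a tilde. Let $y$ be the position of its hub with $a=0$, and let $\nu=\dot y$. Let $x_{p,i}$ be the positions along its $+$ strings, with $x_{p,0}=y$. Define

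$$
r_{p,i}=x_{p,i}-x_{p,i-1},\qquad E_1=\omega\tilde y-y,\qquad E_{p+1}=\sum_{i=1}^kr_{p,i},\qquad g_p=\dot E_p.
$$

The three kinds of arcs of multiplicity one have displacement vectors

$$
e_1=E_1-E_2,\qquad e_2=E_2-E_3,\qquad e_3=E_3.
$$

Introduce the forces and tensions

$$
F_p=\phi(|e_p|)\dot e_p,\qquad T_{p,i}=K_p\phi(|r_{p,i}|)\dot r_{p,i}\quad(1\le i\le k),\qquad T_{p,k+1}=F_p.
$$

The equations of motion are

$$
\ddot x_{p,i}=T_{p,i+1}-T_{p,i},\qquad \dot\nu=2\operatorname{Re}F_3.\tag{5.2}
$$

Since $y$ and $\tilde y$ are real, $|E_1|=|\tilde E_1|$ and $|g_1|=|\tilde g_1|$.

At $t=0$, take $\nu=\tilde\nu=1$ and $y=\tilde y>0$, with $y$ chosen so that $\Phi(|E_1|)=24^{49}K/2$. For $p=1$ and then $p=2$, choose the $r_{p,i}$ equal to one another, and the $\dot r_{p,i}$ equal to one another, so that $r_{p,i}$ and $e_p$ are positive multiples of $\omega-1$ and

$$
K_p\Phi(|r_{p,i}|)=\Phi(|e_p|),\qquad T_{p,i}=F_p.\tag{5.3}
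$$

The first equation is solvable by the intermediate value theorem, since $|e_p|=|E_p|-k|r_{p,i}|$. It gives $|r_{p,i}|\le|e_p|$. The second equation is linear, and it makes $g_{p+1}$ a positive multiple of $g_p$ with $|g_{p+1}|\le(k/K_p)|g_p|$.

All initial speeds are therefore at most $1$. They remain so by the maximum principle.

### 5.3. A priori estimates

Let $\mathcal K=\{z\ne0:|\arg z-\pi/2|\le0.1\}$. For $z,z'\in\mathcal K$ we have $\langle z,z'\rangle\ge0.98|z||z'|$. In particular,

$$
|z+z'|\ge|z|+0.98|z'|,\qquad 0.98|\dot z|\le\frac d{dt}|z|\le|\dot z|\quad\text{if }z,\dot z\in\mathcal K.\tag{5.4}
$$

**Proposition 5.1.** *For both families and all $t\ge0$:*

1. *$0<\nu\le1.001\,\tilde\nu$.*
2. *The vectors $E_p,e_p,r_{p,i}$ and their derivatives lie in $\mathcal K$, and $0.99|E_p|\le|e_p|\le|E_p|$.*
3. *$\frac12\Phi(|E_p|)\le K_p\Phi(|r_{p,i}|)\le2\Phi(|E_p|)$ for $p=1,2$.*
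4. *$\displaystyle|F_{p+1}|\le\frac{4k}{K_p}\max_i\frac{\phi(|e_{p+1}|)}{\phi(|r_{p,i}|)}\,|F_p|$ for $p=1,2$.*

The proof is in Appendix A. We now show that a string lying across a drop shields its hub.

**Lemma 5.2.** *Let $n\ge2$, and suppose $6Q^{n-1}\le\Phi(|r_{p,i}|)\le Q^n$ for all $i$. Then*

$$
Q^n\le\Phi(|E_{p+1}|)\le4Q^n,\qquad |F_{p+1}|\le\tfrac12Q^{-3n/4}|F_p|.
$$

*Proof.* By (5.1),

$$
3R_n/Q=3Q^{n-1}\mu_n\le|r_{p,i}|\le R_n.
$$

Since $k=Q$, (5.4) gives $2.9R_n\le|E_{p+1}|\le kR_n$. Using (5.1) again,

$$
Q^n\le\Phi(|E_{p+1}|)\le3Q^n+kQ^{n/4}\le4Q^n.
$$

Moreover $|e_{p+1}|\ge2R_n$, so $\phi(|e_{p+1}|)/\phi(|r_{p,i}|)\le\mu_n/\mu_{n+1}=Q^{-3n/4}$. Apply Proposition 5.1(4). ∎

### 5.4. Non-emergence of mono-cluster flocking

**Theorem 5.1.** *Let $d\ge2$. There are a strongly connected digraph and a smooth, bounded, Lipschitz, non-increasing weight $\phi$ with*

$$
\phi(r)\ge(1+r^2)^{-1/2}\quad(r\ge0),\qquad \phi(r)\ge\frac{e^{\sqrt{\log r}}}{r}\quad(r\text{ large}),
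$$

*such that, for every $\zeta$, system (1.1) has an isothermal solution satisfying*

$$
\mathcal D(X(t))\ge c\,t\exp\big(-C\sqrt{\log(2+t)}\big).
$$

*In particular, taking $\zeta=\phi$, statement (H) is false.*

*Proof.* Use the solution above, placed in a plane of $\mathbb R^d$. The function $\sigma=\Phi(|E_1|)$ is increasing and is the same for both families. Call *phase $j$* the time interval on which

$$
24^{j-1}K/2\le\sigma\le24^jK/2.
$$

Phase $50$ begins at $t=0$.

*Step 1: one family is shielded in each phase.* Write $j=2n+s$ with $s\in\{0,1\}$, and consider family $s$. By Proposition 5.1(3), throughout phase $j$,

$$
6Q^{n-1}=24^{2n-1}/4\le\Phi(|r_{1,i}|)\le24^{2n}=Q^n.
$$

Lemma 5.2 applies to the outer string and gives $Q^n\le\Phi(|E_2|)\le4Q^n$. Since $K_2=8Q^8$, Proposition 5.1(3) now gives

$$
6Q^{n-9}\le Q^{n-8}/16\le\Phi(|r_{2,i}|)\le Q^{n-8}.
$$

So Lemma 5.2 also applies to the inner string, with $n-8$ in place of $n$. Therefore

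$$
|\dot\nu|\le2|F_3|\le24^{12-3n}|F_1|.
$$

By (5.4), $|F_1|\le2\frac d{dt}\Phi(|e_1|)$. As $\Phi(|e_1|)\le\sigma$, the integral of $|F_1|$ over the phase is at most $24^jK$. Using $n\ge(j-1)/2$, we get

$$
\int_{\text{phase }j}|\dot\nu|\,dt\le24^{13.5-j/2}K\le2^{48-j}\qquad(j\ge50).\tag{5.5}
$$

*Step 2: every phase ends.* Suppose both hub speeds are at least $2^{50-j}$ at the start of phase $j$. This holds for $j=50$. By (5.5), the shielded family keeps speed at least $\frac34\,2^{50-j}$. By Proposition 5.1(1), both speeds stay above $2^{49-j}$ throughout the phase.

Now $|E_1|\ge\tilde y\sin\vartheta$ and $\Phi(\infty)=\infty$, so the phase ends in finite time. The hypothesis then holds for phase $j+1$.

*Step 3: the growth rate.* In phase $j=2n+s$ we have $\sigma>4Q^n\ge\Phi(R_n)$. Hence

$$
R_n\le|E_1(t)|\le|E_1(0)|+2t.
$$

Since $\log R_n\ge cn^2$, this gives $j\le C\sqrt{\log(2+t)}$. In particular, the phases cover all times. Both hub speeds are at least $\exp(-C\sqrt{\log(2+t)})$ on $[0,t]$, and $\mathcal D(X)\ge\tilde y\sin\vartheta$ finishes the proof. ∎

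**Remark 5.1.** The restriction $d\ge2$ is necessary for isothermal solutions, in agreement with [7]. Let $d=1$, let $\phi$ be any non-integrable weight, and extend its primitive $\Phi$ as an odd function. For common temperature $\bar\theta$, the quantity

$$
v_i-\frac1{N\bar\theta}\sum_j\chi_{ij}\Phi(x_j-x_i)
$$

is conserved, so these sums are bounded.

If particle $i$ is within a given distance of the rightmost particle, the positive terms of its sum are bounded. Then so are the negative terms, and the particles that $i$ follows are within a bounded distance of it. Iterating at most $N$ times bounds the distance from a root to the rightmost particle. The same holds for the leftmost particle. Thus $\mathcal D(X)$ is bounded, and Proposition 3.3 gives flocking.

## 6. Conclusion

Statement (H) holds for the TCS model, with arbitrary temperatures, whenever no directed cycle contains a one-way arc. Without that hypothesis it fails in the plane, even for the CS model and for a weight above the critical one. On arbitrary digraphs, flocking for all positions and velocities holds in case (B), under a tail condition that involves only the non-symmetric components.

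Three questions are not settled here.

1. Our counterexample uses sharp drops of the weight. It does not decide the critical exponent conjecture for $\phi(r)=(1+r^2)^{-\alpha/2}$ with $1/m(\mathcal G)<\alpha\le1$ and $d\ge2$.
2. On non-symmetric components, we have no velocity bound for arbitrary temperatures outside case (B).
3. Theorem 5.1 shows that spatial cohesion can fail. We do not know whether velocity alignment can fail as well.

## Appendix A. Proof of Proposition 5.1

Put $\varepsilon=1/200$ and $\rho=1+\vartheta/20$. We show that, for both families and $p=1,2$,

$$
0<\nu<\rho\tilde\nu,\qquad |T_{p,i}-F_p|<\varepsilon|F_p|,\qquad |g_{p+1}|<\varepsilon|g_p|\tag{A.1}
$$

hold for all time. They hold at $t=0$. Suppose they hold on $[0,t_*)$, with $t_*<\infty$. Steps 1–3 derive assertions (1)–(4) on this interval, and Steps 4–5 show that (A.1) still holds at $t_*$.

**Step 1: directions.** Since $g_1=\omega\tilde\nu-\nu$,

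$$
\frac{|\operatorname{Re}g_1|}{\operatorname{Im}g_1}\le\frac{\vartheta/20+\vartheta^2/2}{\sin\vartheta}<0.06.
$$

By (A.1), the argument of $\dot e_p=g_p-g_{p+1}$ is within $\arcsin\varepsilon$ of that of $g_p$. The arguments of the $\dot r_{p,i}$, and hence of their sum $g_{p+1}$, are within $\arcsin\varepsilon$ of that of $\dot e_p$. So all these derivatives are nonzero, and their arguments differ from $\arg g_1$ by at most

$$
4\arcsin\varepsilon<0.021.\tag{A.2}
$$

They therefore lie in $\mathcal K$. The vectors $E_p,e_p,r_{p,i}$ start in the convex cone $\mathcal K$, so they stay there.

**Step 2: lengths.** By (5.4), the derivative of $K_p\Phi(|r_{p,i}|)$ lies between $0.98|T_{p,i}|$ and $|T_{p,i}|$. The derivative of $\Phi(|e_p|)$ lies between $0.98|F_p|$ and $|F_p|$. With (A.1) and (5.3), this gives

$$
0.97\,\Phi(|e_p|)\le K_p\Phi(|r_{p,i}|)\le1.03\,\Phi(|e_p|).\tag{A.3}
$$

By concavity, $\Phi(a)\le\lambda\Phi(b)$ with $\lambda\le1$ implies $a\le\lambda b$. Hence $|r_{p,i}|\le2|e_p|/K_p$ and $|E_{p+1}|\le|e_p|/100$. With (5.4) we get $0.99|E_p|\le|e_p|\le|E_p|$. Assertions (2) and (3) follow.

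By (A.3) and the subadditivity of $\Phi$, for all $i,j$,

$$
K_2\Phi(|r_{2,j}|)\le1.03\sum_l\Phi(|r_{1,l}|)\le2k\,\Phi(|r_{1,i}|).
$$

Thus $|r_{2,j}|\le(2k/K_2)|r_{1,i}|$, and $|E_3|\le\frac12\min_l|r_{1,l}|$. For any $l\ne i$, it follows that

$$
|e_2|\ge|E_2|-|E_3|\ge|r_{1,i}|+0.98|r_{1,l}|-\tfrac12|r_{1,l}|\ge|r_{1,i}|.
$$

Using also $|E_1|=|\tilde E_1|$, we obtain

$$
|r_{2,j}|\le|r_{1,i}|\le\min\{|e_1|,|\tilde e_1|,|e_2|\},\qquad |r_{2,j}|\le|e_3|.\tag{A.4}
$$

**Step 3: forces.** From (A.1),

$$
|g_{p+1}|\le\sum_i\frac{2|F_p|}{K_p\phi(|r_{p,i}|)}.
$$

Since $|\dot e_{p+1}|\le2|g_{p+1}|$, this proves assertion (4). Together with (A.4), it also gives

$$
|g_{p+1}|\le\frac{4k}{K_p}|g_p|,\qquad |\dot\nu|\le\frac{8k}{K'}|F_p|\qquad(p=1,2).\tag{A.5}
$$

In particular $|\dot\nu|\le|F_1|\le C\nu$, so $\nu(t_*)>0$. The non-strict form of (A.1) and all the estimates above therefore hold at $t_*$, with $F_p,g_p\ne0$. The first bound in (A.5) gives the third inequality of (A.1) at $t_*$.

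**Step 4: tensions.** Fix $p$, and write

$$
\kappa_i=K_p\phi(|r_{p,i}|),\qquad \xi_i=\frac{T_{p,i}}{F_p}-1,\qquad \xi_0=\xi_1,\qquad \xi_{k+1}=0.
$$

By (5.2),

$$
\dot\xi_i=\kappa_i\big(\xi_{i+1}-2\xi_i+\xi_{i-1}+\varrho_i\big),\qquad
\varrho_i=\frac{1+\xi_i}{\kappa_i}\Big(\frac{\dot\kappa_i}{\kappa_i}-\frac{\dot F_p}{F_p}\Big)-\mathbf 1_{\{i=1\}}\frac{\dot\nu}{F_p}.
$$

Relative speeds are at most $2$, and $(1/\phi)'\le2$. So $|\frac d{dt}\log\phi(|z|)|\le4\phi(|z|)$ for $z=r_{p,i}$ or $z=e_p$. Also

$$
\frac{\dot F_p}{F_p}=\frac d{dt}\log\phi(|e_p|)+\frac{\ddot e_p}{\dot e_p}.
$$

Here $\ddot e_p$ is the acceleration of the particle that the tip follows, minus the acceleration of the tip. We bound these separately.

- The tip has acceleration of modulus $|F_p-T_{p,k}|\le\phi(|e_p|)|\dot e_p|$.
- For $p=1$, the followed particle is a hub. By (A.5) and $|\tilde g_1|=|g_1|$, its acceleration is at most $|\tilde F_1|\le4\phi(|\tilde e_1|)|\dot e_1|$.
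- For $p=2$, it is the outer tip. Its acceleration is at most $|F_1|\le2|T_{1,1}|\le4K_1\phi(|r_{1,1}|)|\dot e_2|$, because $|\dot r_{1,1}|\le|g_2|\le2|\dot e_2|$.

By (A.4), every value of $\phi$ in these bounds is at most $\phi(|r_{p,i}|)=\kappa_i/K_p$. Hence $|\dot\kappa_i/\kappa_i|+|\dot F_p/F_p|$ is at most $13\kappa_i/K_1$ for $p=1$, and at most $(9+4K_1)\kappa_i/K_2$ for $p=2$. With (A.5) and $K\le K_1\le24K$, we conclude that

$$
|\varrho_i|\le\delta:=\frac{26}K+\frac{300K}{K'}<3\cdot10^{-9}.
$$

Put $B_i=\delta\big((k+1)^2-i^2\big)$. Initially $\xi_i=0$. Suppose there is a first time at which $|\xi_i|=B_i$ for some $1\le i\le k$. At that time,

$$
\frac d{dt}|\xi_i|\le\kappa_i(B_{i+1}-2B_i+B_{i-1}+\delta)=-\kappa_i\delta\qquad\text{if }i\ge2,
$$

$$
\frac d{dt}|\xi_1|\le\kappa_1(B_2-B_1+\delta)=-2\kappa_1\delta\qquad\text{if }i=1.
$$

Both are negative, which is impossible at a first contact. Thus $|\xi_i|\le\delta(k+1)^2<\varepsilon$ on $[0,t_*]$. This is the second inequality of (A.1).

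**Step 5: the ratio of the hub speeds.** Suppose $\nu=\rho\tilde\nu$ at $t_*$. Then

$$
\frac{\operatorname{Re}g_1}{\operatorname{Im}g_1}=\frac{\cos\vartheta-\rho}{\sin\vartheta}<-0.04,\qquad
\frac{\operatorname{Re}\tilde g_1}{\operatorname{Im}\tilde g_1}=\frac{\cos\vartheta-\rho^{-1}}{\sin\vartheta}>0.04.
$$

By (A.2), $\operatorname{Re}F_3<0<\operatorname{Re}\tilde F_3$. By (5.2), $\nu/\tilde\nu$ has negative derivative at $t_*$. This contradicts $\nu/\tilde\nu<\rho$ before $t_*$.

So (A.1) holds at $t_*$, and by continuity it holds for all time. Assertion (1) follows from $\rho<1.001$. ∎
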